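# Large deviations for obliquely reflected diffusions with continuous coefficients in domains with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobylanski proved a small-noise large deviation principle (LDP) for diffusions with Lipschitz coefficients and Lipschitz oblique reflection in $W^{2,\infty}$ domains. For nondegenerate noise we prove an LDP with merely continuous coefficients and reflection fields, in $C^1$ domains with corners. The reflection need only satisfy the completely-$\mathcal S$ condition, so the result covers every semimartingale reflecting Brownian motion (SRBM) in an orthant. The rate function can be strictly larger than the classical control functional, and we compute it wherever at most two faces meet. As a consequence, the conjectured LDP for stationary SRBMs is false in dimension four. For degenerate noise we extend Kobylanski's theorem to $C^1$ domains.

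## 1. Setting and results

We assume the following throughout.

- **(A1)** $D=\{x\in\mathbb R^d:\phi_i(x)\ge0,\ 1\le i\le k\}$ with $\phi_i\in C^1(\mathbb R^d)$. Put $n_i=\nabla\phi_i$ and $A(x)=\{i:\phi_i(x)=0\}$. For $x\in D$, the vectors $n_i(x)$, $i\in A(x)$, are linearly independent.
- **(A2)** The fields $\gamma_i:D\to\mathbb R^d$ are continuous. For $x\in\partial D$, the matrix $R(x)=(n_i(x)\cdot\gamma_j(x))_{i,j\in A(x)}$ is *completely-$\mathcal S$*: every principal submatrix maps some positive vector to a positive vector.
- **(A3)** $b_\varepsilon,b,\sigma_\varepsilon,\sigma$ are continuous on $[0,T]\times D$, and $b_\varepsilon\to b$, $\sigma_\varepsilon\to\sigma$ uniformly. Put $a=\sigma\sigma^T$.
- **(A4)** Either $D$ is compact, or the $\phi_i$ are linear and all the fields and coefficients are constant (the *flat case*).

A *solution* is any weak solution of
$$dX=b_\varepsilon(t,X)\,dt+\varepsilon\sigma_\varepsilon(t,X)\,dW+\sum_i\gamma_i(X)\,d\ell_i,\qquad X\in D,\tag{1}$$
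where $\ell_i$ is continuous, nondecreasing, and increases only when $\phi_i(X)=0$. Solutions exist (Section 2). We do not assume that they are unique or Markov. In the flat case with $a>0$ and $\varepsilon=1$, a solution is an SRBM, and (A2) is necessary for it to exist from every starting point [RW].

The controlled equation, with the same conditions on $\ell$, is
$$df=\big(b(t,f)+\sigma(t,f)\alpha\big)dt+\sum_i\gamma_i(f)\,d\ell_i,\qquad f\in D.\tag{2}$$
The classical rate function is
$$J(f)=\inf\Big\{\tfrac12\int_0^T|\alpha|^2dt:\ f\text{ solves (2)}\Big\}.$$

We say that *the LDP holds with rate $I$* if the following is true for every sequence $\varepsilon\to0$ and all solutions with deterministic starting points $X_0^\varepsilon\to x_0$. Their laws satisfy the LDP in $C([0,T];D)$, with speed $\varepsilon^{-2}$ and a good rate function equal to $I$ on $\{f(0)=x_0\}$ and to $+\infty$ elsewhere.

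### Previous results

For smooth data, the LDP with rate $J$ is due to Anderson–Orey [AO] and Doss–Priouret [DP]. Kobylanski [K] proved it for $W^{2,\infty}$ domains and Lipschitz $b,\sigma,\gamma$. With corners, it is known for normal reflection in convex domains [RXZ] and when the Skorokhod map is Lipschitz [DI1]. In all these settings (2) is uniquely solvable, which (A2) does not guarantee.

For stationary SRBMs, an LDP with the rate derived from $J$ was conjectured for all completely-$\mathcal S$ matrices; see Avram–Dai–Hasenbein [ADH] and [LH, Conjecture 3]. It was proved for $M$-matrices by Majewski [M], and for a generalization of that class by Dupuis–Ramanan [DR]. The more recent rare-event asymptotics of [LLW] also assume a Lipschitz Skorokhod map.

For lattice Markov chains whose jump rates are constant on each face, Dupuis–Ellis [DE] and Ignatiouk-Robert [Ig] proved an LDP whose rate is defined through local models. We borrow that idea, and the use of a positive supersolution for the upper bound in [Ig]. Their arguments use the discrete state space and exact homogeneity, and neither is available here.

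### New results

Fix $(t,x)$ and set
$$K_x=\{z:n_i(x)\cdot z\ge0,\ i\in A(x)\},\qquad E_x=\{z:n_i(x)\cdot z=0,\ i\in A(x)\}.$$
If $a>0$, let $Z$ be the *frozen process*: the SRBM in $K_x$ with drift $b(t,x)$, covariance $a(t,x)$ and reflection vectors $\gamma_i(x)$. Write $\mathbf P_y$ for its law from $y$. Let $AC^2$ be the set of absolutely continuous paths with square integrable derivative.

**Theorem 1.** *Assume (A1)–(A4) and that $a$ is everywhere positive definite. For $v\in E_x$ the limit*
$$L(t,x,v)=-\lim_{s\to\infty}\frac1s\log\mathbf P_0(|Z_s-sv|<1)\tag{3}$$
*exists, is finite, and is convex in $v$. The LDP holds with rate*
$$I(f)=\int_0^TL(t,f,\dot f)\,dt\quad(f\in AC^2),\qquad I(f)=\infty\quad\text{otherwise}.$$

For $S\subset A(x)$, with all coefficients evaluated at $(t,x)$, put
$$L_S(t,x,v)=\inf\Big\{\tfrac12|\alpha|^2:\ v=b+\sigma\alpha+\sum_{i\in S}\lambda_i\gamma_i,\ \lambda_i\ge0\Big\}.\tag{4}$$
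The integrand of $J$ is $L_{A(x)}$ (Section 2).

**Theorem 2.** *In Theorem 1, fix $(t,x)$ and write $A=A(x)$, $R=R(x)$. The following hold on $E_x$.*

*(a) $L\ge L_A$.*

*(b) If $\Delta R+R^T\Delta$ is positive definite for some positive diagonal matrix $\Delta$, then $L=L_A$. This applies when $|A|\le1$, and when $|A|=2$ and $\det R>0$.*

*(c) If $A=\{1,2\}$ and $\det R\le0$, then $L$ is the convex envelope on $E_x$ of $\min(L_{\{1\}},L_{\{2\}})$.*

In particular, without corners the LDP holds with rate $J$ for a $C^1$ boundary, continuous $b,\sigma,\gamma$, and $a>0$.

With corners, $J$ can be the wrong rate. Take $D=\mathbb R_+^2$, $b=(-1,-1)$, $\sigma=\mathrm{Id}$, $\gamma_1=(1,2)$ and $\gamma_2=(2,1)$. The zero path has $J=0$, whereas (c) gives $I=T/10$.

The next result allows degenerate noise. It contains the main theorem of [K], up to sign conventions.

**Theorem 3.** *Assume (A1)–(A4). If (2) has at most one solution for each starting point and each $\alpha\in L^2$, then the LDP holds with rate $J$. This is the case when $D$ is compact, $k=1$, $\gamma_1$ is Lipschitz, and $b,\sigma$ are Lipschitz in $x$ uniformly in $t$.*

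The conjecture mentioned above says that if $\pi$ is the stationary law of an SRBM in $\mathbb R^d_+$, then $\pi(\varepsilon^{-2}\,\cdot)$ satisfies the LDP with rate
$$\mathcal V(z)=\inf\{J(f):T>0,\ f(0)=0,\ f(T)=z\}.$$

**Theorem 4.** *There are a positive recurrent SRBM in $\mathbb R_+^4$ and a relatively open set $O\subset\mathbb R^4_+$ such that*
$$\limsup_{\varepsilon\to0}\varepsilon^2\log\pi(\varepsilon^{-2}O)<-\inf_O\mathcal V.$$
*So the conjectured lower bound is false.*

We do not obtain a closed formula for $L$ at general corners of codimension three or more.

## 2. Preliminaries

We use the following published results.

- **(R1)** [RW] The transpose of a completely-$\mathcal S$ matrix is completely-$\mathcal S$. The measures $d\ell_i$ of an SRBM do not charge the times at which it lies on two or more faces.
- **(R2)** [TW, DaW] In the flat case with $a>0$, the SRBM exists from each starting point, is unique in law, and is strong Markov.
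- **(R3)** [W, Theorem 5.1] Let $R$ be completely-$\mathcal S$ and $\delta\ge0$. Let $z=w+R\ell\ge0$ on an interval, with càdlàg paths, $\ell_i$ nondecreasing and $d\ell_i$ carried by $\{z_i\le\delta\}$. Then $\operatorname{osc}\ell\le C_R(\operatorname{osc}w+\delta)$.
- **(R4)** [DuW, BL] For an SRBM in an orthant, suppose that every solution of (2) with $\alpha=0$ tends to $0$. Then the SRBM is positive recurrent, and its stationary law has a finite exponential moment.

By (R1), for every nonempty $S\subset A(x)$ there is a vector
$$q=\sum_{i\in S}c_in_i(x),\quad c_i>0,\qquad\text{with }q\cdot\gamma_j(x)>0\text{ for }j\in S.\tag{5}$$

**Lemma 2.1.** *There are $C,\rho_0>0$ with the following property. Let $f=w+\sum\int\gamma_i(f_-)\,d\ell_i$ be a càdlàg path in $D$. Suppose that $w$ is continuous, that $\ell_i$ is nondecreasing with jumps at most $\delta\ge0$, and that $d\ell_i$ is carried by $\{\phi_i(f)\le\delta\}$. On any interval where $\operatorname{osc}w+\delta\le\rho_0$,*
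$$\operatorname{osc}f+\operatorname{osc}\ell\le C(\operatorname{osc}w+\delta).$$
*In the flat case one can take $\rho_0=\infty$.*

*Proof.* Always $\operatorname{osc}f\le\operatorname{osc}w+C\operatorname{osc}\ell$, so the flat case follows from (R3).

Let $D$ be compact. Suppose first that $f$ stays in a small ball $B(x,r)$ and that $\delta$ is small. Only the $\ell_i$ with $i\in A(x)$ move, and $(\phi_i(f))_{i\in A(x)}=\tilde w+R(x)\ell$ with
$$\operatorname{osc}\tilde w\le C\operatorname{osc}w+\omega(r)(\operatorname{osc}f+\operatorname{osc}\ell),\qquad\omega(0+)=0.$$
Apply (R3) and absorb the last term by taking $r$ small.

Cover $D$ by finitely many such balls, and choose $r_0$ so that each $B(y,2r_0)$, $y\in D$, lies in one of them. Apply the local bound up to the first time $f$ has moved by $r_0$. If $\rho_0$ is small, the bound shows that there is no such time. ∎

We record four consequences.

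**Absolute continuity.** In (2), $f$ and $\ell$ are absolutely continuous, with $|\dot f|+|\dot\ell|\le C(1+|\alpha|)$. Since $\phi_i(f)\ge0$, almost everywhere
$$\dot\ell_i>0\ \Longrightarrow\ \phi_i(f)=0\ \Longrightarrow\ n_i(f)\cdot\dot f=0.\tag{6}$$
The second implication holds for any absolutely continuous path in $D$, so $\dot f(t)\in E_{f(t)}$ a.e.

**A Gaussian bound.** For $\delta=0$, the bound $\operatorname{osc}f\le C\operatorname{osc}w$ needs no smallness assumption, since in the compact case we may enlarge $C$. The exponential martingale inequality then gives, for small $\varepsilon$, every solution and all $\rho>0$,
$$P\big(\operatorname{osc}_{[s,t]}X\ge C(t-s)+\rho\big)\le C\exp\Big(-\frac{\rho^2}{C\varepsilon^2(t-s)}\Big).\tag{7}$$
A union bound over dyadic intervals gives exponential tightness.

**Existence.** Fix $\delta>0$. For $y\in\partial D$, (A2) gives $\lambda\ge0$, supported on $A(y)$ and with $|\lambda|<\delta$, such that $y+\sum\lambda_i\gamma_i(y)$ is an interior point at which $\phi_i<\delta$ for $i\in A(y)$. The same $\lambda$ works near $y$. So finitely many vectors $\lambda$ suffice, and the landing points can be kept a positive distance from $\partial D$. In the flat case this is done on each bounded set.

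Run the Euler scheme with step $\delta$, making such a jump whenever it hits $\partial D$. The jumps cannot accumulate, and Lemma 2.1 gives tightness as $\delta\to0$. Stieltjes integrals pass to the limit under uniform convergence of continuous integrands and monotone integrators, so every limit solves (1).

**The integrand of $J$.** Put $H_0(q)=b\cdot q+\frac12q\cdot aq$. By convex duality,
$$L_S(v)=\sup\{q\cdot v-H_0(q):\ q\cdot\gamma_i\le0,\ i\in S\}.\tag{8}$$
Moreover, $J(f)=\int_0^TL_{A(f)}(t,f,\dot f)\,dt$ on $AC^2$, and $J=\infty$ elsewhere. The inequality "$\ge$" follows from absolute continuity. For "$\le$", select minimizers in (4) measurably. By (5) and compactness, $|\lambda|\le C|\sum\lambda_i\gamma_i|$, so the selected $\lambda$ is integrable.

We often condition at a deterministic time $s$. As usual, the regular conditional law of the future is a.s. the law of a solution started from $(s,X_s)$. Our estimates are uniform over solutions, and this replaces the Markov property.

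**Lemma 2.2.** *Let $\alpha(\tau,x)$ be Borel and continuous in $x$, with $|\alpha(\tau,x)|\le\beta(\tau)$ and $\beta\in L^2(s,t)$. Suppose that $g$ is the only solution of (2) on $[s,t]$ with this feedback control and $g(s)=y$. For all solutions with $X_s^\varepsilon\to y$ and all $\delta>0$,*
$$\liminf\varepsilon^2\log P\big(\sup_{[s,t]}|X^\varepsilon-g|<\delta\big)\ge-\tfrac12\int_s^t\beta^2.$$

*Proof.* Let $Q$ be the Girsanov measure under which $\tilde W=W-\varepsilon^{-1}\int\alpha(\tau,X)\,d\tau$ is a Brownian motion. Under $Q$, Lemma 2.1 makes $(X,\ell)$ tight, and every limit solves (2). Thus $X\to g$ in $Q$-probability. Also
$$\varepsilon^2\log\frac{dP}{dQ}\ge-\varepsilon\int\alpha\cdot d\tilde W-\tfrac12\int\beta^2,$$
and the stochastic term tends to $0$ in $Q$-probability. ∎

## 3. The frozen process

Assume $a>0$, fix $(t_0,x)$, and drop it from the notation. The process $Z$ is invariant under translations by $E$. As in (7),
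$$\mathbf P_y\big(\sup_{s\le t}|Z_s-y|\ge Ct+\rho\big)\le Ce^{-\rho^2/(Ct)}\qquad(t,\rho>0).\tag{9}$$

Let $K^r=\{z:n_i\cdot z\ge r|n_i|,\ i\in A\}$, and let $\tau_r$ be its hitting time. Apply Itô's formula to $g(n_i\cdot Z)$, where $g'(s)=\min(s,r|n_i|)$. With Lemma 2.1 this gives
$$\mathbf E_y\int_0^{1/2}\mathbf 1\{n_i\cdot Z_s\le r|n_i|\}\,ds\le Cr.$$
By Markov's inequality and the Markov property,
$$\mathbf P_y(\tau_r>t)\le(Cr)^{\lfloor2t\rfloor}.\tag{10}$$

Next, for all $r,\rho>0$,
$$\inf\{\mathbf P_y(|Z_t-z|<r):\ t\in[1,2],\ y,z\in K,\ |y-z|\le\rho\}>0.\tag{11}$$
Indeed, by (9) and (10), with probability at least $1/2$ the process reaches a fixed $K^{r_0}$ by time $1/2$, at bounded distance from $y$. Fix a unit vector $\nu$ interior to $K$. The segment from the hitting point to $z+r\nu/2$ has bounded length and stays a fixed distance from $\partial K$. Brownian motion follows it closely with probability bounded below.

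For $t\ge1$ and $y,z\in K$ define
$$m_t(y,z)=-\log\inf\{\mathbf P_{y'}(|Z_t-z|<1):\ y'\in K,\ |y'-y|\le2\}.$$
The Markov property, and (11) applied along a segment, give
$$m_{t+s}(y,z)\le m_t(y,w)+m_s(w,z),\qquad m_t(y,z)\le C_\rho t\ \text{ if }|y-z|\le\rho t.\tag{12}$$
By subadditivity we may define, for $v\in E$,
$$L(v)=\lim_{t\to\infty}\frac{m_t(0,tv)}t=\inf_{t\ge1}\frac{m_t(0,tv)}t.\tag{13}$$
We show below that this agrees with (3). By (12), $L$ is finite and convex, and by (9) it is superlinear. Hence
$$H(p)=\sup_{v\in E}(p\cdot v-L(v))$$
is finite on $E$, and $L(v)=\sup_{p\in E}(p\cdot v-H(p))$.

The quantity $m_t$ refers to the worst starting point in a ball, while upper bounds need the best one. The next lemma compares the two using only the interior Harnack inequality.

**Lemma 3.1.** *There is $C$ such that, for all $\theta\in(0,1)$ and $M>0$, all sufficiently large $N$, and all $y,z\in K$,*
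$$\mathbf P_y(|Z_N-z|<1)\le\exp\big(C\theta N-m_{(1+\theta)N}(y,z)\big)+e^{-MN}.$$

*Proof.* Choose $\kappa\in(0,\theta/2)$ using (9), and then $r\in(0,1)$ using (10), so that for large $N$ the event
$$\{\tau_r\le\kappa N,\ |Z_{\tau_r}-y|\le\theta N/2\}$$
has probability at least $1-e^{-MN}$. Put $\chi(t,w)=\mathbf P_w(|Z_t-z|<1)$. By the strong Markov property, it suffices to bound $\chi(N-s,w)$ for $s\le\kappa N$, $w\in K^r$ and $|w-y|\le\theta N/2$.

In the interior of $K$, $\chi$ is a bounded nonnegative solution of $\partial_t\chi=\frac12\operatorname{tr}(aD^2\chi)+b\cdot\nabla\chi$. The parabolic Harnack inequality gives
$$\chi(N-s+1,w')\ge c_r\,\chi(N-s,w)\qquad\text{for }|w'-w|<r/2.$$
Now start from any $y'\in K$ with $|y'-y|\le2$. By (12), the process is in $B(w,1)$ at time $\theta N+s-2\in[\theta N/2,2\theta N]$ with probability at least $e^{-2C_1\theta N}$. By (11), it is in $B(w,r/2)$ one unit of time later with conditional probability at least $c_r'$. The remaining time up to $(1+\theta)N$ is $N-s+1$. Therefore
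$$e^{-m_{(1+\theta)N}(y,z)}\ge c_rc_r'\,e^{-2C_1\theta N}\chi(N-s,w).$$
Take $C=2C_1+1$. ∎

We now construct a test function, modelled on the Mañé potential of weak KAM theory.

**Lemma 3.2.** *For each $p\in E$ there is a Lipschitz function $u:K\to\mathbb R$, with $u(z+e)=u(z)+p\cdot e$ for $e\in E$, such that for every $\eta>0$ and all sufficiently large real $N$,*
$$\sup_{y\in K}\mathbf E_y\,e^{u(Z_N)-u(y)}\le e^{(H(p)+\eta)N}.\tag{14}$$

*Proof.* Write $H=H(p)$ and set
$$u_0(z)=\inf\{p\cdot e+m_t(e,z)+Ht:\ e\in E,\ t\ge1\}.$$
This function has the required translation property. By (13), $m_t(e,0)\ge tL(-e/t)\ge-p\cdot e-Ht$, so $u_0(0)\ge0$. By (12),
$$u_0(z)\le u_0(y)+m_t(y,z)+Ht.$$
Taking $t=1+|y-z|$ shows that $u_0$ is finite and that $|u_0(z)-u_0(y)|\le c(1+|z-y|)$ for some $c$.

Put $u(z)=\inf_{y\in K}(u_0(y)+c|z-y|)$. Then $u$ is $c$-Lipschitz, has the translation property, and satisfies $u_0-c\le u\le u_0$. Hence
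$$u(z)-u(y)-m_t(y,z)\le Ht+c.\tag{15}$$

By (9), choose $\rho$ so that the event $\{|Z_N-y|>\rho N\}$ contributes at most $e^{HN}$ to the expectation in (14). Cover $K\cap\bar B(y,\rho N)$ by $O(N^d)$ open unit balls centred in that set. By Lemma 3.1 and (15), each ball contributes at most
$$e^{2c+C\theta N+H(1+\theta)N}+e^{c+c\rho N-MN}.$$
Take $M=c\rho+|H|$ and $(C+|H|)\theta<\eta/2$, and sum over the balls. ∎

By Chebyshev's inequality and (14), $\mathbf P_0(|Z_N-Nv|<1)\le e^{c-N(p\cdot v-H(p)-\eta)}$ for large $N$. The same probability is at least $e^{-m_N(0,Nv)}$. Optimizing over $p$ proves that the limit (3) exists and equals (13).

## 4. Freezing the coefficients

Keep $(t_0,x)$ fixed, with $t_0<T$. Choose vectors $n_i^*$ with $n_i^*\cdot n_j(x)=\delta_{ij}$ for $i,j\in A(x)$, and define
$$\Phi(y)=y-x+\sum_{i\in A(x)}\big(\phi_i(y)-n_i(x)\cdot(y-x)\big)n_i^*.$$
Then $\Phi(x)=0$, $\Phi'(x)=\mathrm{Id}$ and $n_i(x)\cdot\Phi=\phi_i$ for $i\in A(x)$. Thus $\Phi$ is a Lipschitz map from $D$ into $K$. It restricts to a $C^1$ diffeomorphism between neighbourhoods of $x$ in $D$ and of $0$ in $K$.

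For a solution started from $(s,y)$, put
$$Y_\tau=\varepsilon^{-2}\Phi(X_{s+\varepsilon^2\tau})\in K.$$
This need not be a semimartingale, and we never apply Itô's formula to it.

**Lemma 4.1.** *Fix $N\ge1$, $\theta>0$ and a Lipschitz function $u$ on $K$. There is $r>0$ such that every solution with $|s-t_0|,|y-x|,\varepsilon\le r$ satisfies*
$$E\,e^{u(Y_N)-u(Y_0)}\le\mathbf E_{Y_0}e^{u(Z_N)-u(Y_0)}+\theta\tag{16}$$
*and, for all $z\in K$,*
$$P\Big(|Y_N-z|\le2,\ \sup_{\tau\le N}|Y_\tau-Y_0|\le\varepsilon^{-1}\Big)\ge\mathbf P_{Y_0}(|Z_N-z|<1)-\theta.\tag{17}$$

*Proof.* Suppose that one of the bounds fails along a sequence $(s,y,\varepsilon)\to(t_0,x,0)$. Pass to a subsequence along which $n_i(x)\cdot Y_0\to\zeta_i\in[0,\infty]$ for each $i\in A(x)$.

Put $\hat X_\tau=\varepsilon^{-2}(X_{s+\varepsilon^2\tau}-y)$, and rescale $\ell$ in the same way. Then
$$\hat X=\hat w+\sum_i\int\gamma_i(X)\,d\hat\ell_i,$$
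where the drift and bracket of $\hat w$ converge to $b(t_0,x)\tau$ and $a(t_0,x)\tau$. By Lemma 2.1, $(\hat X,\hat\ell,\hat w)$ is tight on bounded time intervals. Since $\Phi'$ is continuous and $\Phi'(x)=\mathrm{Id}$, we have $Y-Y_0-\hat X\to0$ uniformly on $[0,N]$ in probability.

The martingale parts are bounded in $L^2$. So in any limit, $\hat w$ is a Brownian motion with drift for the joint filtration. Moreover $n_i(x)\cdot Y\ge0$, and $\hat\ell_i$ increases only when this quantity vanishes. Every limit of $Y-Y_0$ is therefore an SRBM with the frozen coefficients, started at $0$, in
$$\{z:\ n_i(x)\cdot z\ge-\zeta_i\text{ whenever }\zeta_i<\infty\}.$$
Its law is unique by (R2). The same argument shows that $Z-Y_0$ under $\mathbf P_{Y_0}$ has this limit.

Hence the Prokhorov distance between the laws of $Y_N-Y_0$ and $Z_N-Y_0$ tends to $0$. Together with tightness, this gives (17) eventually along the subsequence.

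Extend $u$ to a Lipschitz function on $\mathbb R^d$. The functions $u(Y_0+\cdot)-u(Y_0)$ are uniformly Lipschitz and vanish at $0$. By (7) and (9), each exponential moment of the two increments is uniformly bounded. So (16) also holds eventually, a contradiction. ∎

The same tightness and uniqueness argument shows that the law of $Z_N$ depends continuously on $(t_0,x,Z_0)$ while $A(x)$ is fixed. In the definition of $m_N$ the target ball is open and the set of starting points is compact. So $m_N(0,Nv)$, and by (13) also $L$, is upper semicontinuous in $(t_0,x,v)$ while $A(x)$ is fixed. In particular, the integrand of $I$ is measurable.

## 5. Upper bounds

Fix $f\in C([0,T];D)$ and define
$$U_{s,t}=-\lim_{\delta\to0}\limsup_{\varepsilon\to0}\varepsilon^2\log\sup P\big(\sup_{[s,t]}|X-f|<\delta\big),$$
where the outer supremum is over all solutions started at time $s$. Conditioning shows that $U$ is superadditive over adjacent intervals.

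We prove that $U_{0,T}\ge J(f)$ always, and that $U_{0,T}\ge I(f)$ if $a>0$. With exponential tightness, these give the upper bounds in Theorems 3 and 1.

We may assume $U_{0,T}<\infty$. By (7) and superadditivity, the sums $\sum|f(t_{j+1})-f(t_j)|^2/(t_{j+1}-t_j)$ are bounded over all partitions. Hence $f\in AC^2$. The function $F(t)=U_{0,t}$ is nondecreasing, so
$$U_{0,T}\ge\int_0^TF'(t)\,dt,\qquad F'(t)\ge\liminf_{h\downarrow0}U_{t,t+h}/h\quad\text{a.e.}$$
Fix $t\in(0,T)$ at which $f$ is differentiable, and put $x=f(t)$ and $v=\dot f(t)\in E_x$. It remains to bound this lower limit.

**The bound by $J$.** Take $q$ with $q\cdot\gamma_i(x)<0$ for $i\in A(x)$. Near $x$, reflection can only decrease $q\cdot X$. The exponential martingale of $\varepsilon^{-1}\int q\cdot\sigma_\varepsilon\,dW$ therefore gives
$$U_{t,t+h}\ge h\,(q\cdot v-H_0(q))-o(h).$$
By (5), such $q$ are dense in the constraint set of (8). So the lower limit is at least $L_{A(x)}(t,x,v)$.

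**The bound by $I$.** Freeze at $(t,x)$. Given $p\in E$ and $\eta>0$, take $u$ and $N$ from Lemma 3.2. By (16), there is $r>0$ such that
$$E\,e^{u(Y_N)-u(Y_0)}\le e^{(H(p)+2\eta)N}$$
for all solutions started within $r$ of $(t,x)$ with $\varepsilon\le r$.

Let $G$ be the event $\{\sup_{[t,t+h]}|X-f|<\delta\}$. For small $h$ and $\delta$ it keeps $X$ in $B(x,r)$. Put $j=\lfloor h/(\varepsilon^2N)\rfloor$. Conditioning at the start of each of the $j$ blocks gives
$$E\big[e^{u(Y_{jN})-u(Y_0)};G\big]\le e^{(H(p)+2\eta)jN}.$$
On $G$, the Lipschitz and translation properties of $u$ give
$$\varepsilon^2\big(u(Y_{jN})-u(Y_0)\big)\ge h\,p\cdot v-C|\Phi(f(t+h))-hv|-C\delta-o_\varepsilon(1).$$
Since $\Phi(f(t+h))=hv+o(h)$, we obtain $U_{t,t+h}\ge h(p\cdot v-H(p)-2\eta)-o(h)$. Optimizing over $p$ and $\eta$ shows that the lower limit is at least $L(t,x,v)$. ∎

## 6. The lower bound in Theorem 1

Assume $a>0$. Fix $f$ with $I(f)<\infty$, and fix $\delta>0$. For $s<t$ and $y,z\in D$, let $V(s,y;t,z)$ be the least $c\in[0,\infty]$ such that
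$$\liminf\varepsilon^2\log P\big(\sup_{[s,t]}|X-f|<\delta,\ |X_t-z|<\rho\big)\ge-c$$
for every $\rho>0$ and every sequence of solutions with $\varepsilon\to0$ and $X_s\to y$.

Since all sequences are allowed, for each $\rho,\eta>0$ this probability is at least $e^{-(c+\eta)/\varepsilon^2}$ for all solutions with $\varepsilon$ and $|X_s-y|$ small enough. Conditioning therefore gives
$$V(s,y;t',z')\le V(s,y;t,z)+V(t,z;t',z').$$
Write $V_{s,t}=V(s,f(s);t,f(t))$. We must prove $V_{0,T}\le I(f)$.

**Lemma 6.1.** *There are $C,r_1>0$ such that, whenever $|y-f(s)|,\ |z-y|,\ t-s\le r_1$,*
$$V(s,y;t,z)\le C\Big(t-s+\frac{|z-y|^2}{t-s}\Big).$$

*Proof.* By (A1) and (A4) there are $r_0,C_0$ with the following property. For each $y\in D$ there is a vector $\nu$ with $|\nu|\le C_0$ such that $n_i\cdot\nu\ge1$ and $|n_i|\le C_0$ on $B(y,r_0)$, for every $i$ such that $\phi_i$ vanishes somewhere in that ball.

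Put $\kappa=C_0|z-y|+t-s$. Let $g$ move linearly from $y$ to $y+\kappa\nu$ and then to $z$, taking time $(t-s)/2$ for each segment. For small $r_1$, it stays in $B(y,r_0)$ and within $\delta/2$ of $f$. Each of the relevant $\phi_i$ increases strictly on the first segment, and decreases strictly to $\phi_i(z)\ge0$ on the second. So $g$ is interior to $D$ except possibly at its endpoints.

Use the feedback $\alpha=\sigma^Ta^{-1}(\dot g-b)$, which is bounded by $C(1+|z-y|/(t-s))$. Equation (2) becomes
$$\dot\xi=\dot g+\sum_i\gamma_i(\xi)\dot\ell_i,\qquad\xi(s)=y.$$
Consider a time in the first half, with $\xi\in B(y,r_0)$, at which (6) holds. Suppose that $S=\{i:\dot\ell_i>0\}$ is nonempty, and take $q$ from (5) at the point $\xi$. Then (6) gives $q\cdot\dot\xi=0$, whereas the equation gives $q\cdot\dot\xi>0$. Hence there is no reflection in the first half, and $\xi=g$ there. In the second half $\xi=g$ because $g$ is interior. Lemma 2.2 completes the proof. ∎

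**Lemma 6.2.** *Let $t<T$, $x=f(t)$, $v\in E_x$ and $\eta>0$. For all sufficiently small $h>0$,*
$$V\big(t,x;t+h,\Phi^{-1}(hv)\big)\le h\,(L(t,x,v)+\eta).$$

*Proof.* Freeze at $(t,x)$. By (13), choose $N$ with $\frac12e^{-m_N(0,Nv)}\ge e^{-N(L(v)+\eta)}$. By (12), $e^{-m_N(y,z)}\ge e^{-C_1N}$ when $|y-z|\le1$. Apply Lemma 4.1 with
$$\theta=\tfrac12\min\big(e^{-C_1N},e^{-m_N(0,Nv)}\big).$$
Shrink $r$ so that $\Phi$ is injective and $|\Phi(y)|\ge|y-x|/2$ on $\bar B(x,r)$. Take $h<r$ with $h|v|<r/4$, and so small that $\Phi^{-1}((s-t)v)$ stays within $\delta/2$ of $f(s)$ on $[t,t+h]$.

Let $X_t\to x$. Then $j_0=\lceil|Y_0|\rceil=o(\varepsilon^{-2})$. Put $j_1=\lfloor h/(\varepsilon^2N)\rfloor$. Choose targets $z_0=Y_0,\dots,z_{j_0}=0$ equally spaced on a segment, followed by $z_j=(j-j_0)Nv$ for $j_0\le j\le j_1$.

Require that $|Y_{jN}-z_j|\le2$ for all $j\le j_1$. Require also that $Y$ move by at most $\varepsilon^{-1}$ in each block, including the last incomplete one. As long as these requirements hold, $\Phi(X_s)=(s-t)v+o_\varepsilon(1)$ uniformly. By continuity, $X$ then remains in $B(x,r)$, so (17) applies to the next block.

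Using (7) for the incomplete block, all the requirements hold with probability at least
$$\tfrac12\,\theta^{j_0}e^{-j_1N(L(v)+\eta)}.$$
On this event $X$ stays in the tube around $f$ and ends at $\Phi^{-1}(hv)+o_\varepsilon(1)$. ∎

Let $t\in(0,T)$ be a point of differentiability of $f$, and let $\theta\in(0,1)$. Use Lemma 6.2 with $v=\dot f(t)$ for time $(1-\theta)h$. Then use Lemma 6.1 for time $\theta h$, to cover the remaining displacement $\theta hv+o(h)$. This gives
$$\limsup_{h\downarrow0}V_{t,t+h}/h\le L(t,f(t),v)+\eta+C\theta(1+|v|^2).$$
Here $\theta$ and $\eta$ are arbitrary. By Lebesgue's differentiation theorem, for each $\eta>0$, almost every $t$ and all small $h$,
$$V_{t,t+h}\le\int_t^{t+h}\big(L(s,f,\dot f)+\eta\big)\,ds.$$

By Vitali's covering theorem, choose finitely many disjoint intervals of this kind whose complement $B$ in $[0,T]$ satisfies $\int_B(1+|\dot f|^2)<\eta$. Divide $B$ into finitely many short intervals, and apply Lemma 6.1 and the Cauchy–Schwarz inequality to each. Subadditivity gives
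$$V_{0,T}\le I(f)+\eta T+C\eta.$$
This proves the lower bound.

Finally, the matching bounds show that the rate at $f$ equals $-\lim_{\delta\to0}\limsup\varepsilon^2\log P(\|X^\varepsilon-f\|_\infty<\delta)$. It is therefore lower semicontinuous. Exponential tightness and the lower bound then make its level sets compact. Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

Work with the frozen process. We use two criteria.

**Criterion 1.** *Let $p\in E$, and let $\psi$ be Lipschitz with $\psi(e)=p\cdot e$ on $E$. If $e^{\psi(Z_t)-\mu t}$ is a supermartingale, then $H(p)\le\mu$.*

Indeed, Chebyshev's inequality in (3) gives $L(v)\ge p\cdot v-\mu$ for every $v\in E$.

**Criterion 2.** *Let $v\in E$ and $z_0\in K$. If $z_0+tv$ is the only solution from $z_0$ of the frozen equation (2) with a constant control $\alpha$, then $L(v)\le\frac12|\alpha|^2$.*

Indeed, Lemma 2.2 and Brownian scaling give
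$$\mathbf P_{Nz_0}\big(|Z_N-N(z_0+v)|<\delta N\big)\ge e^{-N|\alpha|^2/2-o(N)}.$$
By (14), the same probability is at most $e^{-N(p\cdot v-H(p)-\eta-c\delta)}$. Let $N\to\infty$, then $\delta,\eta\to0$, and optimize over $p$.

**(a)** If $q\cdot\gamma_i\le0$ for all $i\in A$, apply Criterion 1 to $\psi(z)=q\cdot z$ and $\mu=H_0(q)$, with $p$ the orthogonal projection of $q$ on $E$. Then use (8).

**(b)** Let $(\alpha,\lambda)$ attain $L_A(v)$. A solution from $0$ with control $\alpha$ has the form $f=tv+\sum\gamma_i\xi_i$, where $\xi=\ell-\lambda t$. Put $z=(n_i\cdot f)_{i\in A}=R\xi\ge0$. By (6), $\dot\ell\cdot\Delta\dot z=0$ a.e. Hence
$$0\le\lambda\cdot\Delta z(t)=-\int_0^t\dot\xi\cdot\Delta R\dot\xi\,ds.$$
Positive definiteness forces $\xi=0$, and Criterion 2 gives $L\le L_A$.

The diagonal of $R$ is positive, which settles $|A|\le1$. If $|A|=2$ and $\det R>0$, take $\Delta=\operatorname{diag}(1,\kappa)$. We need $4\kappa R_{11}R_{22}>(R_{12}+\kappa R_{21})^2$. This holds for $\kappa=|R_{12}/R_{21}|$ if both entries are nonzero, and for small or large $\kappa$ otherwise.

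**(c)** Here $R_{12}R_{21}\ge R_{11}R_{22}>0$. If both off-diagonal entries were negative, $R$ could not map a positive vector to a positive vector. So all entries of $R$ are positive.

Start from a point $z_0$ at which only face $i$ is active. The argument in (b), with one face, gives $L\le L_{\{i\}}$.

For $p\in E$, let $q^i$ minimize $H_0$ over $\{q\in p+E^\perp:q\cdot\gamma_i\le0\}$, and call the minimum $H_i(p)$. By (8), the finite convex function $H_i$ is the conjugate of $L_{\{i\}}|_E$. So $H\ge\max(H_1,H_2)$, and (c) follows once we prove the reverse inequality.

If $q^1\cdot\gamma_2\le0$ or $q^2\cdot\gamma_1\le0$, use the linear test function from (a). Otherwise write $q^1-q^2=c_1n_1-c_2n_2$. Taking inner products with $\gamma_1$ and $\gamma_2$ gives
$$c_1R_{11}/R_{21}<c_2<c_1R_{12}/R_{22}.$$
Since $\det R\le0$, this forces $c_1,c_2>0$.

Put $\psi(z)=\min(q^1\cdot z,q^2\cdot z)$. On face $i$, away from $E$, the minimum is attained only by $q^i$. Tanaka's formula gives
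$$d\psi(Z)=q^{j(Z)}\cdot dZ-d\Lambda,$$
where $j(Z)$ is a minimizing index and $\Lambda$ is nondecreasing. By (R1), $d\ell$ does not charge $\{Z\in E\}$, so all the reflection terms are nonpositive. Thus $e^{\psi(Z_t)-\mu t}$ is a supermartingale for $\mu=\max(H_1(p),H_2(p))$. Criterion 1 now gives
$$H=\max(H_1,H_2),\tag{18}$$
which proves (c). ∎

## 8. Proof of Theorem 3

The upper bound was proved in Section 5. Under uniqueness, Lemma 2.2 with deterministic controls gives the lower bound. Goodness follows as in Section 6.

It remains to prove uniqueness for $k=1$ and Lipschitz data. We use a test function in the style of Dupuis–Ishii [DI2]. Let $(f,\ell)$ and $(g,\tilde\ell)$ solve (2) with the same control and with $f(s)=g(s)=x$. It suffices to show that they agree for a short time after $s$. For interior $x$ this is Gronwall's lemma, so let $x\in\partial D$. Normalize $|\gamma|=1$ near $x$.

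For $z,e\in\mathbb R^d$ put $Q=(z\cdot e)^2$ and $P=|z|^2-Q$, and define the $C^1$ function
$$\Psi(z,e)=P^2+\big((Q-MP)^+\big)^2.$$
For $|e|=1$, $\Psi$ is comparable to $|z|^4$, and
$$|\nabla_z\Psi|\le C|z|^3,\qquad|\nabla_e\Psi|\le C|z|^4,\qquad e\cdot\nabla_z\Psi=4(Q-MP)^+\,z\cdot e.$$

Take $z=f-g$ and $e=\gamma(f)$. Since $\phi\in C^1$ and $n(x)\cdot\gamma(x)>0$, we can fix $M$ so large that, near $x$, the inequality $Q>MP$ forces $\phi(f)-\phi(g)$ to have the strict sign of $z\cdot e$. Hence $e\cdot\nabla_z\Psi\le0$ when $f\in\partial D$, and $e\cdot\nabla_z\Psi\ge0$ when $g\in\partial D$.

Using also $|\gamma(g)-e|\le C|z|$ and $|\dot e|\le C|\dot f|$, we get
$$\frac d{dt}\Psi(z,e)\le C\big(1+|\alpha|+|\dot f|+\dot{\tilde\ell}\,\big)\Psi(z,e).$$
The factor is integrable, so Gronwall's lemma gives $f=g$. ∎

## 9. Proof of Theorem 4

In $\mathbb R_+^4$, let $\gamma_i$ be the columns of $R$, where
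$$R=\begin{pmatrix}1&2&0&0\\2&1&-2&0\\-1&0&1&0\\0&0&0&1\end{pmatrix},\qquad b=\begin{pmatrix}-3\\1\\-1\\-1\end{pmatrix},\qquad\sigma=\begin{pmatrix}1&0&0&1\\0&1&0&-1\\0&0&1&1\\0&0&0&1\end{pmatrix}.$$
Every principal submatrix of $R$ maps the corresponding subvector of $(1,5,2,1)$ to a positive vector. So $R$ is completely-$\mathcal S$.

**Stability.** Let $f$ solve (2) with $\alpha=0$.

- Since $\dot f_3=-1-\dot\ell_1+\dot\ell_3$, the coordinate $f_3$ reaches $0$ and stays there. From then on $\dot\ell_3=1+\dot\ell_1$.
- Then $\dot f_2=1+2\dot\ell_1+\dot\ell_2-2\dot\ell_3=-1+\dot\ell_2$. So $f_2$ reaches $0$ and stays there, after which $\dot\ell_2=1$.
- Then $\dot f_1=-1+\dot\ell_1$. Also $\dot f_4=-1+\dot\ell_4$ at all times.

Speeds are uniformly bounded, so $f(t)=0$ for $t\ge C|f(0)|$. By (R4), the SRBM is positive recurrent and $\pi$ has an exponential moment.

**The conjectured cost.** The control $\alpha=2e_4$ changes the drift to $b'=(-1,-1,1,1)$. Put
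$$z^*=b'+\tfrac13\gamma_1+\tfrac13\gamma_2=(0,0,\tfrac23,1).$$
The path $tz^*$, $0\le t\le1$, solves (2) with this control. Hence $\mathcal V(z^*)\le2$.

**The true cost of this path.** For $t>0$ its active set is $\{1,2\}$, and the corresponding minor of $R$ is $-3$. Put
$$q^1=2e_4+\kappa(2,-1,0,0),\qquad q^2=2e_4+\kappa(-1,2,0,0).$$
Then $q^i\cdot\gamma_i=0$. Since $H_0(2e_4)=0$ and $\nabla H_0(2e_4)=b'$, we have $H_0(q^i)=-\kappa+O(\kappa^2)<0$ for small $\kappa>0$. By (18), $H(2e_4)<0$. So along this path
$$L(z^*)\ge2-H(2e_4)>2.\tag{19}$$

**There is no cheaper route.** Let $X_t=\varepsilon^2Z_{t/\varepsilon^2}$, where $Z$ is the stationary SRBM. Choose $M$ so that $P(|X_0|>M)\le e^{-3/\varepsilon^2}$ for small $\varepsilon$. Fix $T>1+CM$ with $1+T-M>2\sqrt T$.

Suppose that $\limsup\varepsilon^2\log P(|X_T-z^*|<\delta)\ge-2$ for every $\delta>0$. Conditioning on $X_0$, we find $\varepsilon_j\to0$, $\delta_j\to0$ and starting points $y_j\to y$, with $|y|\le M$, such that
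$$\liminf_j\varepsilon_j^2\log P_{y_j}(|X_T-z^*|\le\delta_j)\ge-2.$$
The upper bound and goodness in Theorem 1 give a path $f$ with $f(0)=y$, $f(T)=z^*$ and $I(f)\le2$. Since $J\le I$, this path solves (2) with a control satisfying $\|\alpha\|_{L^2}\le2$.

Where $f_4>0$ we have $\dot f_4=-1+\alpha_4$. If $f_4$ never vanished, we would get $1+T-M\le\int_0^T\alpha_4\le2\sqrt T$, which is false. Let $T-\tau$ be the last zero of $f_4$. Then
$$1+\tau=\int_{T-\tau}^T\alpha_4\,dt\le2\sqrt\tau.$$
So $\tau=1$, and equality in Cauchy–Schwarz gives $\alpha=2e_4\mathbf 1_{[T-1,T]}$. By stability, $f(T-1)=0$.

On $[T-1,T]$ the drift is $b'$. At almost every time with $\dot\ell_3>0$, (6) gives $\dot\ell_1=1+\dot\ell_3>1$. Then $\dot f_1=-1+\dot\ell_1+2\dot\ell_2>0$, which contradicts (6). Hence $\dot\ell_3=0$ a.e., and
$$\dot f_1-\dot f_2=\dot\ell_2-\dot\ell_1.$$
The larger of $f_1,f_2$ is positive, so its own $\ell_i$ does not move. Thus $|f_1-f_2|$ is nondecreasing. It vanishes at $T$, so $f_1=f_2$ on $[T-1,T]$. The common value starts at $0$ and has derivative $-1$ wherever it is positive, so it is identically $0$.

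It follows that $\dot\ell_1=\dot\ell_2=1/3$ and $f(t)=(t-T+1)z^*$. By (19), $I(f)>2$, a contradiction.

Therefore, for some $\delta>0$, the set $O=B(z^*,\delta)\cap\mathbb R_+^4$ satisfies
$$\limsup_{\varepsilon\to0}\varepsilon^2\log\pi(\varepsilon^{-2}O)<-2\le-\inf_O\mathcal V.\qquad∎$$
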